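\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A short proof of Zakharov's inequality for Heilbronn's problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zakharov's recursive inequality for Heilbronn's problem in higher dimensions. The proof slides points onto the faces of the cube and then uses only the pigeonhole principle and the formula `base times height'. We also deduce that any $n$ points in $[0,1]^d$ include $d+1$ which span a simplex of volume at most $C_d n^{-\log d+2}$.
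\end{abstract}

\section{Introduction}

Heilbronn's triangle problem concerns the largest number $\Delta(n)$ for which one can place $n$ points in $[0,1]^2$ so that all triangles they span have area at least $\Delta(n)$. Following work of Roth \cite{R1}, \cite{R2}, Schmidt \cite{S} and Koml\'os--Pintz--Szemer\'edi \cite{KPS1}, \cite{KPS2}, Cohen, Pohoata and Zakharov \cite{CPZ} proved the upper bound in
$$
n^{-2}\log n \lesssim \Delta(n) \lesssim n^{-\frac76+o(1)}.
$$
The lower bound is from \cite{KPS2}, and a recent preprint \cite{O} improves it by a small power of $n$.

This note is about simplices in higher dimensions. For $1\le k\le d+1$ and $n\ge k$, let $\Delta_{k,d}(n)$ be the least number such that any $n$ points of $[0,1]^d$ include $k$ which span a simplex of $(k-1)$-dimensional volume at most $\Delta_{k,d}(n)$. A single point has volume $1$, so $\Delta_{1,d}(n)=1$ for all $d\ge0$. We allow repetitions among the $n$ points. This does not affect $\Delta_{k,d}$, since a simplex with a repeated vertex has volume zero.

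Cutting the cube into at most $n/k$ equal subcubes of side $\lesssim n^{-1/d}$ and taking $k$ points from one of them gives
\begin{equation}\label{ez}
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}}.
\end{equation}
Brass \cite{B} improved the exponent for $k=d+1$ with $d\ge3$ odd, Lefmann \cite{L} did so for all even $k\ge4$, and Maldague, Wang and Zakharov \cite{MWZ} for $k=d=3$. For $k=d+1$, a much larger saving comes from the main theorem of Zakharov \cite[Theorem 1.1]{Z}. We give a simpler proof of that theorem, with explicit constants.

\begin{theorem}\label{main}
Let $1\le \ell<k\le d+1$ and $n\ge\max(\ell,k-\ell)$. Then for every $n'\ge 3^d n$,
\begin{equation}\label{eqmain}
\Delta_{k,d}(n')\le \sqrt d\;\Delta_{\ell,d}(n)\,\Delta_{k-\ell,d-\ell}(n).
\end{equation}
\end{theorem}

The condition on $n$ says only that the right hand side is defined. In \cite{Z} an unspecified constant $C(d)$ stands in place of both $3^d$ and $\sqrt d$, so Theorem \ref{main} gives the full statement there, with $C(d)=3^d$. Iterating it leads to the following bound.

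\begin{cor}\label{cor}
For every fixed $d\ge1$ we have $\Delta_{d+1,d}(n)\lesssim n^{-\log d+2}$.
\end{cor}

This appears in \cite{Z} with $6$ in place of $2$, together with the remark that the constant can be lowered.

Our proof keeps Zakharov's overall plan: first choose $\ell$ points spanning a small simplex, and then use them to lower the dimension by $\ell$. The difference is in how the dimension is lowered. In \cite{Z} the points are lifted to a sphere, perturbed into general position, projected onto an orthogonal complement and renormalized, and volumes are tracked by factoring Gram determinants. This gives a recursion for an auxiliary extremal function of unit vectors. That function then has to be compared with $\Delta_{k,d}$ in both directions, one of which uses a random rotation.

We avoid these steps by staying in the cube. Each remaining point can be slid onto a $(d-\ell)$-dimensional face without shrinking any simplex that contains it and the first $\ell$ points. Such a face is itself a unit cube, so the definition of $\Delta_{k-\ell,d-\ell}$ applies to it directly. The sliding rests on a standard fact of linear programming, also familiar from the rounding argument of Beck and Fiala \cite{BF}: a vertex of an $\ell$-dimensional section of the cube has at least $\ell$ coordinates equal to $0$ or $1$.

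For example, let $d=3$, $k=4$ and $\ell=2$. Take two points at distance $\lesssim n^{-1/3}$, and let $L$ be the line through them. The plane through $L$ and another point $x$ cuts the cube in a polygon. Move $x$ to a vertex of this polygon farthest from $L$. All the moved points lie on the twelve edges of the cube, so two of them are at distance $\lesssim n^{-1}$. With the first pair they span a tetrahedron of volume $\lesssim n^{-4/3}$, and moving them back cannot enlarge it.

\medskip
{\em Notation.} We write $\aff$ for the affine hull and $\Vol(p_1,\ldots,p_r)$ for the $(r-1)$-dimensional volume of the simplex with vertices $p_1,\ldots,p_r$. Constants implied by $\lesssim$ may depend on $d$ but not on $n$. Logarithms are natural.

\section{Proof of Theorem \ref{main}}

We compute volumes as base times height, adding one vertex at a time:
\begin{equation}\label{heights}
(r-1)!\,\Vol(p_1,\ldots,p_r)=\prod_{j=2}^{r}\dist\big(p_j,\aff(p_1,\ldots,p_{j-1})\big).
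\end{equation}
The following lemma moves a point to a face without decreasing the heights we will need.

\begin{lemma}\label{slide}
Let $A\subset[0,1]^d$ consist of $\ell\ge1$ affinely independent points and let $x\in[0,1]^d\setminus\aff(A)$. Then some point $x^*\in\aff(A,x)$ lies on a $(d-\ell)$-dimensional face of $[0,1]^d$ and satisfies $\dist(x,H)\le\dist(x^*,H)$ for every affine subspace $H\supset A$.
\end{lemma}

\begin{proof}
The space $F=\aff(A,x)$ has dimension $\ell$. Let $t$ be the affine function on $F$ which equals $0$ on $A$ and $1$ at $x$. For $y\in F$ and $H\supset A$ we have $\dist(y,H)=|t(y)|\dist(x,H)$. Let $x^*$ be a vertex of the polytope $F\cap[0,1]^d$ at which $t$ attains its maximum. Then $t(x^*)\ge t(x)=1$, which gives the inequality.

At least $\ell$ coordinates of $x^*$ belong to $\{0,1\}$, as required. Indeed, if fewer did, then they would all be constant along some line in $F$ through $x^*$. We could then move $x^*$ slightly in both directions along this line without leaving the cube, which is impossible for a vertex.
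\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a collection of $n'$ points in $[0,1]^d$ and put $m=k-\ell$. We may assume that any $k$ of the points are affinely independent, since otherwise $X$ spans a simplex of volume zero. Choose $\ell$ points $A\subset X$ with $\Vol(A)\le\Delta_{\ell,d}(n)$, and apply Lemma \ref{slide} to each $x\in X\setminus A$.

The cube has $3^d$ faces in all and $n'-\ell>3^d(n-1)$, so $n$ of the points $x^*$ lie on the same $(d-\ell)$-dimensional face. This face is congruent to $[0,1]^{d-\ell}$, so there are distinct $x_1,\ldots,x_m\in X\setminus A$ with
$$
\Vol(x_1^*,\ldots,x_m^*)\le\Delta_{m,d-\ell}(n).
$$
Let $H_j=\aff(A,x_1,\ldots,x_{j-1})$. We have $\dist(x_1,H_1)\le\sqrt d$, the diameter of the cube. For $j\ge2$ the space $H_j$ contains $A$ and $x_1^*,\ldots,x_{j-1}^*$, so
$$
\dist(x_j,H_j)\le\dist(x_j^*,H_j)\le\dist\big(x_j^*,\aff(x_1^*,\ldots,x_{j-1}^*)\big).
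$$
Multiplying these bounds and using (\ref{heights}), we get
\begin{align*}
(k-1)!\,\Vol(A,x_1,\ldots,x_m)&=(\ell-1)!\,\Vol(A)\prod_{j=1}^m\dist(x_j,H_j)\\
&\le(\ell-1)!\,\Vol(A)\cdot\sqrt d\cdot(m-1)!\,\Vol(x_1^*,\ldots,x_m^*).
\end{align*}
Since $(\ell-1)!\,(m-1)!\le(k-1)!$, this proves (\ref{eqmain}).
\end{proof}

\section{Proof of Corollary \ref{cor}}

Suppose that $1\le e<d$ and $\Delta_{e+1,e}(n)\lesssim n^{-\delta}$. Apply Theorem \ref{main} with $k=d+1$ and $\ell=d-e$, and bound $\Delta_{\ell,d}$ by (\ref{ez}). This gives
\begin{equation}\label{step}
\Delta_{d+1,d}(n)\lesssim n^{-\delta-\frac{d-e-1}{d}}.
\end{equation}
Let $s=\lfloor\sqrt d\rfloor$. Starting from $\Delta_{2,1}(n)\lesssim n^{-1}$, we use (\ref{step}) to pass through the dimensions $1,4,9,\ldots,s^2$, and then once more to reach $d$ if $d>s^2$. For $2\le j\le s$, the step from $(j-1)^2$ to $j^2$ increases $\delta$ by $\frac{2j-2}{j^2}\ge\frac{2}{j+2}$. The extra step, if there is one, does not decrease it. So we finish with
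$$
\delta\ge1+\sum_{j=2}^s\frac{2}{j+2}\ge1+2\log\frac{s+3}{4}\ge1+\log d-\log16>\log d-2,
$$
which proves Corollary \ref{cor}.

\end{document}
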